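\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em}
\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\kC}{\mathfrak C}
\newcommand{\kD}{\mathfrak D}
\newcommand{\sD}{\mathscr D}
\newcommand{\cU}{\mathcal U}
\newcommand{\MB}{M_{\mathrm B}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ddc}{\mathrm{dd^c}}
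\newcommand{\ep}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{A short proof of the reductive Shafarevich conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Eyssidieux and of Deng, Yamanoi
and Katzarkov: on a normal complex projective variety, the covering
attached to an absolutely constructible set of reductive representations,
defined over $\bQ$, is holomorphically convex. Harmonic maps and Simpson's
theorem on rank one local systems are used as in the earlier proofs. The
Simpson--Eyssidieux Lefschetz theorem, the Castelnuovo--de Franchis or
Ax--Schanuel theorem, and the criterion of Demailly--P\u aun or Mok are
replaced by elementary arguments, which are given in full.
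\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Shafarevich conjecture}
The subject begins with a question at the end of Shafarevich's textbook
\cite{Sha13}.

\begin{conj}[Shafarevich]\label{conj}
Every complex projective variety has a holomorphically convex universal
covering.
\end{conj}

Here a complex space is \emph{holomorphically convex} if, for every sequence
without accumulation point, some global holomorphic function is unbounded on
that sequence. By Cartan and Remmert, this amounts to having a proper
holomorphic map with connected fibres onto a Stein space.

After work of Napier \cite{Nap90}, Koll\'ar \cite{Kol93} and Campana
\cite{Cam94}, the problem was attacked with non-abelian Hodge theory by
Katzarkov \cite{Kat97} and Katzarkov--Ramachandran \cite{KR98}. Eyssidieux
\cite{Eys04} settled it for smooth varieties whose fundamental group has a
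faithful reductive representation. His theorem is the basis of the linear
case \cite{EKPR12,CCE15}. Deng, Yamanoi and Katzarkov \cite{DYK23} reworked
his proof and extended the result to normal varieties. Bakker, Brunebarbe and
Tsimerman \cite{BBT24} simplified two of its steps while treating non-compact
varieties, and Liu \cite{Liu26} has another approach for surfaces. See
\cite{Den25,Bak26} for surveys. A counterexample to the unrestricted
Conjecture~\ref{conj} has recently been announced \cite{OAI26}.

\subsection{Main theorems}
Let $X$ be a normal projective variety with universal covering $\wt X$, and
let $\MB(X,N)$ be the $\GL_N$-character variety of $\pi_1(X)$. For a
non-empty subset $\kC\subset\MB(X,N)(\bC)$, put
\[
H:=\bigcap_\varrho\ker\varrho,\qquad \wt X_\kC:=\wt X/H,
\]
where $\varrho$ runs through the reductive representations with
$[\varrho]\in\kC$. Our purpose is to reprove the main theorem of
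\cite{DYK23}, Theorem~C there, under the same hypotheses. The notion of an
absolutely constructible subset is recalled in Definition~\ref{def:ac}.

\begin{thmx}\label{thm:A}
Let $X$ be a normal projective variety. If $\kC\subset\MB(X,N)(\bC)$ is
absolutely constructible and defined over $\bQ$, then $\wt X_\kC$ is
holomorphically convex. In particular:
\begin{enumerate}
\item this conclusion holds for $\kC=\MB(X,N)(\bC)$;
\item $\wt X$ is holomorphically convex whenever $\pi_1(X)$ has a faithful
reductive representation in $\GL_N(\bC)$.
\end{enumerate}
\end{thmx}

Its companion \cite[Theorem D]{DYK23} follows in a few lines.

\begin{thmx}\label{thm:B}
Suppose in addition that $\kC$ is \emph{large}: for each subvariety
$Z\subset X$ of positive dimension, some reductive $\varrho$ with
$[\varrho]\in\kC$ has infinite image on $\pi_1(Z^{\mathrm{norm}})$. Then
$\wt X_\kC$ and all its coverings are Stein.
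\end{thmx}

The paper \cite{DYK23} also constructs Shafarevich morphisms for
quasi-projective varieties. That is a separate result, and we do not treat it.

\subsection{Comparison with earlier proofs and novelty}
The plan of the proof is Eyssidieux's. The $p$-adic points of $\kC$ give
holomorphic one-forms, hence a map to an abelian variety. Combined with a
period map, it yields a map whose fibres have compact components. Harmonic
maps provide a plurisubharmonic function, and the difficulty is to make that
function strictly plurisubharmonic on the space of these components. On a
minimal subvariety where the one-forms degenerate, the representations turn
out to be abelian up to a bounded factor, and the rank one theory gives a
contradiction.

Besides classical algebraic and analytic geometry, we quote three results,
all used in the earlier proofs too: the Corlette--Simpson correspondence
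(Theorem~\ref{thm:CS}), the structure of absolutely constructible sets in rank
one (Theorem~\ref{thm:rankone}), and the existence and regularity of harmonic
maps to buildings (Theorem~\ref{thm:GS}). The simplifications are as follows.

\begin{enumerate}[label=(\alph*)]
\item Eyssidieux's Lefschetz theorem \cite[Proposition 5.1.7]{Eys04}, which
extends \cite{Sim93a}, is quoted without proof in \cite{DYK23}. We prove the
part that is needed, by letting translations act on the set of leafwise
constant maps (Theorem~\ref{thm:lef}). A computation of a few lines replaces
Catanese's Castelnuovo--de Franchis theorem in \cite{DYK23} and the
Ax--Schanuel theorem in \cite{BBT24}.
\item The passage to rank one is a remark about eigenvalues
(Theorem~\ref{thm:nondeg}). It needs no structure theory of reductive groups
and no character varieties other than those of general linear groups.
\item The compactness of the fibres is read off from traces
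(Proposition~\ref{prop:compact}). This replaces the reduction modulo $p$ of
\cite{Eys04} and the study of families of bounded representations in
\cite{DYK23}. Singular and reducible fibres need no separate treatment.
\item Two explicit functions (Lemma~\ref{lem:psi} and
Proposition~\ref{prop:convex}) replace the Demailly--P\u aun theorem on
singular spaces. We never form the Shafarevich variety, so we need neither its
projectivity nor a subgroup that acts freely on its covering.
\end{enumerate}

Several smaller ideas are also borrowed. The Noetherian choice of finitely
many representations in \S\ref{sec:alb} and the twist by torsion characters
in Theorem~\ref{thm:nondeg} are taken from \cite{DYK23}. That
Demailly--P\u aun can be avoided was shown in \cite{BBT24}, using a criterion
of Mok, and the deduction of Theorem~\ref{thm:B} appears there as well. In
Theorem~\ref{thm:lef}, Step~1 is the classical computation of Castelnuovo and
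de Franchis, Step~2 is the Zariski--van Kampen argument, and the use of local
statements made uniform by compactness follows \cite{Sim93a}.
Proposition~\ref{prop:convex} is a variant of
\cite[Proposition 4.1.1]{Eys04}. Lemma~\ref{lem:trace} goes back to Burnside
(see \cite{Bas80}), Lemma~\ref{lem:ss} is in the spirit of \cite{LR96}, and
Proposition~\ref{prop:full} is essentially due to Lerer \cite{Ler22}.

\subsection*{Conventions and notation}
\begin{itemize}[leftmargin=1.5em]
\item Varieties are complex and irreducible, and subvarieties are closed. An
\emph{alteration} is a surjective, generically finite morphism from a smooth
projective variety.
\item In characteristic zero, reductive and semisimple representations are
the same. For $k=\bC$ or $k=\Qb\subset\bC$, the $k$-points of the affine
$\bQ$-scheme $\MB(X,N)$ are the isomorphism classes of semisimple
representations over $k$.
\item A set of invertible matrices over a valued field is \emph{bounded} if
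the entries of its elements and of their inverses are bounded.
\item We write $\ddc=i\partial\bar\partial$ and view real $(1,1)$-forms as
Hermitian forms, so that $(i\eta\wedge\bar\eta)(v)=|\eta(v)|^2$. An inequality
of currents $\ddc\phi\ge\omega$, with $\phi$ and $\omega$ continuous, is
preserved by holomorphic pull-back, as one sees by regularizing. Pull-backs to
coverings are omitted from the notation, and ``psh'' means plurisubharmonic.
\item Consider a continuous map from a reduced complex space to a Hausdorff
space. If it is locally constant off a nowhere dense analytic subset, then it
is constant on each irreducible component, hence locally constant. We use this
without further comment.
\end{itemize}

\section{Technical preliminaries}

\subsection{Traces}
\begin{lem}\label{lem:trace}
Let $K$ be a field of characteristic zero, and let $G\subset\GL_N(K)$ be a
subgroup acting semisimply on $K^N$.
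\begin{enumerate}
\item If $h\in G$ and $\tr(hg)=\tr g$ for all $g\in G$, then $h=1$.
\item If $K$ is a valued field and $\tr(G)$ is bounded, then $G$ is bounded.
\item If $K=\bC$ and $\tr(G)\subset\bZ$, then every bounded subset of $G$ is
finite.
\end{enumerate}
\end{lem}

\begin{proof}
The linear span $R$ of $G$ is a semisimple algebra. The kernel of the form
$\tr(xy)$ on $R$ is an ideal. Its elements satisfy $\tr x^k=0$ for all
$k\ge1$, so they are nilpotent, and the ideal is zero. Hence, for a basis
$g_1,\dots,g_m\in G$ of $R$, the map $x\mapsto(\tr xg_i)_i$ is a linear
isomorphism $R\to K^m$. All three assertions follow.
\end{proof}

\subsection{Alterations}
\begin{lem}\label{lem:descent}
Let $\wh X$ be a connected covering of a normal projective variety $X$, let
$X'\to X$ be an alteration, and let $\wh X'$ be a connected component of
$\wh X\times_XX'$. If $\wh X'$ is holomorphically convex, so is $\wh X$.
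\end{lem}

\begin{proof}
The map $\nu:\wh X'\to\wh X$ is proper, and it is a finite unramified covering
off a nowhere dense analytic subset. It is onto because $\wh X$ is
irreducible. Given a sequence $(x_k)$ in $\wh X$ without accumulation point,
choose lifts $x_k'$ and a function $h\in\mathcal O(\wh X')$ unbounded on
$(x_k')$. The coefficients of $\prod_{\nu(x')=x}(T-h(x'))$ are locally
bounded, so they extend holomorphically to the normal space $\wh X$. By
continuity, $h(x_k')$ is a root of this monic polynomial at $x_k$. So one of
the coefficients is unbounded on $(x_k)$.
\end{proof}

\subsection{A criterion for positivity}\label{sec:deg}
Let $A$ be an abelian variety, and let $V\subset H^0(A,\Omega^1_A)$ be spanned
by forms $\eta_1,\dots,\eta_m$. Put $\omega_A=\sum i\eta_j\wedge\bar\eta_j$.
We identify every tangent space of $A$ with $\operatorname{Lie}A$, and denote
by $W\subset\operatorname{Lie}A$ the common kernel of the $\eta_j$.

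\begin{dfn}
A subvariety $Z\subset A$ is \emph{degenerate} if $T_zZ\cap W\ne0$ at every
smooth point $z$ of $Z$.
\end{dfn}

The condition on $z$ is Zariski closed in $Z_{\mathrm{reg}}$, so it suffices
to check it on a Zariski dense set. In particular, the Zariski closure of a
non-constant holomorphic disc tangent to $W$ is degenerate.

\begin{lem}\label{lem:psi}
Let $Z\subset A$ be a Zariski closed subset containing no degenerate
subvariety. Then there is a smooth function $\psi\ge0$ on $A$ such that
$\omega_A+\ddc\psi$ is positive definite on $T_zA$ for all $z\in Z$.
\end{lem}

\begin{proof}
If $h_0\ge0$ and $h_1$ are continuous functions on a compact space, and
$h_1>0$ on $\{h_0=0\}$, then $h_0+\ep h_1>0$ for small $\ep>0$. Applying this
remark to unit tangent vectors, we see that it is enough to find $\psi\ge 0$
such that $\ddc\psi$ is positive definite on $W$ at all points of $Z$.

We use induction on $\dim Z$, starting from the empty set. There is a Zariski
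closed $Z'\subset Z$ of smaller dimension such that $Z\setminus Z'$ is smooth
and $T_zZ\cap W=0$ on $Z\setminus Z'$. Let $\psi'$ be a function that works
for $Z'$. Choose sections $s_k$ of a Hermitian line bundle on $A$ that
generate the ideal of $Z$, and put $\psi_Z=\sum|s_k|^2$. At $z\in Z$ we have
$\ddc\psi_Z(v)=\sum|ds_k(v)|^2$, which vanishes only for $v\in T_zZ$. For
$0\ne v\in W$ this forces $z\in Z'$. By the same remark, $\psi_Z+\ep\psi'$
works for $Z$.
\end{proof}

\subsection{A criterion for holomorphic convexity}
We recall three classical facts.

\begin{thm}\label{thm:classical}\leavevmode
\begin{enumerate}
\item \textup{\cite[Theorem 3]{Car60}} Let $\Psi:\wh X\to M$ be a holomorphic
map of complex manifolds whose fibres have compact connected components. Then
$\Psi=q\circ e$, where $e:\wh X\to S$ is a proper holomorphic map onto a
normal space, its fibres are these components,
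$e_*\mathcal O_{\wh X}=\mathcal O_S$, and $q$ is holomorphic with discrete
fibres.
\item \textup{\cite[Th\'eor\`eme 1.7]{Dem85}} A continuous function on a
normal complex space is psh if it is psh off a nowhere dense analytic subset.
\item \textup{\cite{Nar62,FN80}} A complex space with a continuous strictly
psh exhaustion function is Stein.
\end{enumerate}
\end{thm}

\begin{prop}\label{prop:convex}
Let $\wh X$ be a Galois covering, with group $\Gamma$, of a compact complex
manifold. Let $\Gamma$ act by holomorphic isometries on a Hermitian manifold
$(M,\omega_M)$, and let $\Psi:\wh X\to M$ be an equivariant holomorphic map
whose fibres have compact connected components. If some continuous function
$\phi\ge0$ on $\wh X$ satisfies $\ddc\phi\ge\Psi^*\omega_M$, then $\wh X$ is
holomorphically convex.
\end{prop}

\begin{proof}
Write $\Psi=q\circ e$ as in Theorem~\ref{thm:classical}(i). We show that $S$
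is Stein. The group $\Gamma$ permutes the fibres of $e$, so it acts on $S$.
This action is properly discontinuous and cocompact, because $e$ is proper and
onto.

Call a function on $S$ \emph{tame} if it is locally the pull-back by $q$ of a
smooth function on $M$. Each $s\in S$ has a relatively compact neighbourhood
$U$, with a holomorphic embedding $z$ into a unit ball, such that
$q(s)\notin q(\partial U)$. Take a smooth function $\kappa\ge0$ on $M$ that is
positive at $q(s)$ and vanishes near $q(\partial U)$. Then
$(\kappa\circ q)|_U$, extended by zero, is a tame function $\chi$ with compact
support in $U$.

Choose finitely many triples $(U_j,z_j,\chi_j)$ such that the translates of
the sets $\{\chi_j>0\}$ cover $S$. For $\alpha=(\gamma,j)$, let
$(U_\alpha,z_\alpha,\chi_\alpha)$ be the translate by $\gamma$, and let
$|\alpha|$ be the word length of $\gamma$ for a finite generating set of
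$\Gamma$. After division by the invariant tame function
$(\sum\chi_\alpha^2)^{1/2}$, we may assume that $\sum\chi_\alpha^2=1$. Then
\[
r:=\sum_\alpha\chi_\alpha^2\,\bigl(|\alpha|+|z_\alpha|^2\bigr)
\]
is a continuous exhaustion function on $S$.

We estimate $\ddc r$ on $\wh X$. The $\chi_j$ are tame with compact support
and $\omega_M$ is invariant. Hence $|\partial\chi_\alpha(v)|^2$ and
$|\ddc\chi_\alpha^2(v)|$ are at most a fixed multiple of $\Psi^*\omega_M(v)$.
On $U_{\alpha'}$ we have
$r=|\alpha'|+\sum\chi_\alpha^2(|\alpha|-|\alpha'|+|z_\alpha|^2)$. The number
of non-zero terms in this sum, and the integers $|\alpha|-|\alpha'|$ occurring
in them, are bounded independently of $\alpha'$. The cross term in
$\ddc(\chi_\alpha^2|z_\alpha|^2)(v)$ has absolute value at most
\[
4\chi_\alpha|dz_\alpha(v)|\,|\partial\chi_\alpha(v)|
\le\tfrac12\chi_\alpha^2|dz_\alpha(v)|^2+8|\partial\chi_\alpha(v)|^2 .
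\]
Therefore, for a large constant $C$, the function $\Phi=C\phi+r$ satisfies
\[
\ddc\Phi\ge\tfrac12\sum_\alpha\chi_\alpha^2\,\ddc|z_\alpha|^2
\qquad\text{on }\wh X .
\]
Being psh, $\Phi$ is constant on the fibres of $e$. It thus descends to a
continuous exhaustion function on $S$. Near any point of $S$, there are
$\alpha$ and $c>0$ such that $\Phi-c|z_\alpha|^2$ pulls back to a psh
function. Off a nowhere dense analytic subset of $S$, the map $e$ has local
holomorphic sections. So $\Phi-c|z_\alpha|^2$ is psh near that point, by
Theorem~\ref{thm:classical}(ii). Thus $\Phi$ is strictly psh on $S$, and $S$
is Stein.
\end{proof}

\section{Input from non-abelian Hodge theory}
In this section $X$ is a smooth projective variety, unless stated otherwise.

\subsection{Harmonic bundles and the action of
\texorpdfstring{$\bR^*$}{R*}}

\begin{thm}[Corlette, Simpson \cite{Cor88,Sim92,Sim94}]\label{thm:CS}
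\leavevmode
\begin{enumerate}
\item A semisimple complex local system $\varrho$ on $X$ has a pluriharmonic
metric. Such metrics are preserved by pull-back. For such a metric on a smooth
projective variety, the orthogonal complement of a flat subbundle is flat.
\item The metric gives the underlying smooth bundle the structure of a Higgs
bundle $(E,\theta)$. The global flat sections are the holomorphic sections of
$E$ killed by $\theta$. For $t\in\bR^*$, the Higgs bundle $(E,t\theta)$ comes
from a semisimple local system $t\cdot\varrho$. This action of $\bR^*$
commutes with pull-backs, direct sums and determinants.
\item The map $t\mapsto[t\cdot\varrho]$ is continuous. As $t\to0$ it converges
to a point that underlies a polarized complex variation of Hodge structure
\textup($\bC$-VHS\textup).
\end{enumerate}
\end{thm}

The monodromy $\sigma$ of a $\bC$-VHS lies in an indefinite unitary group $G$,
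which acts transitively on the period domain $\sD$ with compact stabilizers.
The period map $p_\sigma:\wt X/\ker\sigma\to\sD$ is holomorphic, horizontal
and equivariant. The projection from $\sD$ to the symmetric space of $G$ is
injective on horizontal tangent spaces, and its composite $u$ with $p_\sigma$
is pluriharmonic. On the symmetric space, the Hessian of $d^2(\cdot,o)$ is at
least twice the metric. So $\phi_\sigma:=d^2(u,o)\ge0$ satisfies
\begin{equation}\label{eq:vhs}
\ddc\phi_\sigma\ge p_\sigma^*\omega_\sD
\end{equation}
for a suitably scaled $G$-invariant Hermitian metric $\omega_\sD$ (cf.\
\cite[Proposition 3.3.2]{Eys04}).

\begin{lem}\label{lem:ss}
Let $F$ be a connected reduced projective scheme, possibly reducible, and let
$f:F\to X$ be a morphism. If $\varrho$ is a semisimple representation of
$\pi_1(X)$ over $\bC$ or $\Qb$, then $f^*\varrho$ is semisimple.
\end{lem}

\begin{proof}
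We may work over $\bC$. Fix a pluriharmonic metric on $\varrho$, and let $L$
be a local subsystem of $f^*\varrho$. By Theorem~\ref{thm:CS}(i), the
continuous subbundle $L^\perp$ becomes flat on a resolution of each
irreducible component of $F$. In a flat trivialization it is therefore locally
constant. So it is a local subsystem complementary to $L$.
\end{proof}

\subsection{Absolutely constructible subsets}
A semisimple local system on $X$ is the same as a semisimple algebraic vector
bundle with integrable connection. A field automorphism $\iota$ of $\bC$
carries the latter to the conjugate variety $X^\iota$. In this way each
$\kC\subset\MB(X,N)(\bC)$ has a \emph{conjugate}
$\kC^\iota\subset\MB(X^\iota,N)(\bC)$. The following is the definition adopted
in \cite{DYK23}, after \cite{Sim93b,BW20}.

\begin{dfn}\label{def:ac}
A subset $\kC\subset\MB(X,N)(\bC)$ is \emph{absolutely constructible} if it is
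stable under $\bR^*$ and all its conjugates are $\Qb$-constructible. When $X$
is only normal, we require this of $\mu^*\kC$ for some resolution of
singularities $\mu$ of $X$.
\end{dfn}

\begin{thm}[Simpson \cite{Sim93b}, Budur--Wang
{\cite[\S7.4 and Theorem 9.1.2]{BW20}}]\label{thm:rankone}
Let $Y$ be a smooth projective variety, and let
$\kD\subset\Hom(\pi_1(Y),\bC^*)$ be absolutely constructible. Then every
irreducible component of the Zariski closure of $\kD$ has the form
$\chi\cdot c^*\Hom(\pi_1(A'),\bC^*)$, where $\chi$ is a torsion character and
$c:Y\to A'$ is a morphism to an abelian variety.
\end{thm}

\subsection{Harmonic maps to buildings and canonical forms}
Let $K$ be a finite extension of $\bQ_p$, and let $\Delta$ be the extended
Bruhat--Tits building of $\GL_N(K)$, that is, the space of ultrametric norms
on $K^N$. It is a complete CAT(0) space covered by apartments isometric to
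$\bR^N$. The group $\GL_N(K)$ acts on it by isometries. A subset of this group
is bounded if and only if it moves a given point by a bounded amount, and
every bounded subgroup has a fixed point.

\begin{thm}[Gromov--Schoen \cite{GS92}; see also \cite{Zuo96,Kat97} and
{\cite[\S3.3]{Eys04}}]\label{thm:GS}
For every semisimple $\tau:\pi_1(X)\to\GL_N(K)$ there is an equivariant,
locally Lipschitz map $u_\tau:\wt X\to\Delta$ with the following properties.
\begin{enumerate}
\item The function $d^2(u_\tau,o)$ is psh for every $o\in\Delta$.
\item Near each point of an open set $\mathcal R$ of full measure, $u_\tau$
maps into an apartment and has pluriharmonic coordinates $u_1,\dots,u_N$.
\item The coefficients of $\prod_j(T-\partial u_j)$ extend to holomorphic
symmetric differentials on $X$. On some alteration of $X$, this polynomial
becomes $\prod_j(T-\eta_j)$ with holomorphic one-forms $\eta_j$.
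\end{enumerate}
\end{thm}

An account in the language of norms is given in \cite[\S10]{BBT24}. By (iii),
the form $\sum_ji\,\partial u_j\wedge\bar\partial u_j$ extends to a continuous
semipositive $(1,1)$-form $\omega_\tau$ on $X$. Its null set
$\{v\in TX:\omega_\tau(v)=0\}$ is the common zero set of the symmetric
differentials, so it is Zariski closed.

\begin{lem}\label{lem:omega}\leavevmode
\begin{enumerate}
\item We have $\ddc d^2(u_\tau,o)\ge\omega_\tau$ for every $o\in\Delta$.
\item The map $u_\tau$ is constant on every smooth path $c$ with
$\omega_\tau(\dot c)\equiv0$.
\item If $f:C\to X$ is a morphism from a smooth projective curve and $f^*\tau$
is bounded, then $f^*\omega_\tau=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) On an apartment, $d^2(x,o)-|x|^2$ is convex by the CAT(0) inequality.
Since $\ddc\sum u_j^2=2\omega_\tau$, the inequality holds on $\mathcal R$. It
then holds everywhere, because its left side is a positive current and the
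complement of $\mathcal R$ has measure zero.

(ii) We may assume that $c$ lies in a coordinate chart. Almost every small
translate $c_w=c+w$ lies in $\mathcal R$ at almost all times. The Lipschitz
path $u_\tau\circ c_w$ then has length at most
$2\int\omega_\tau(\dot c_w)^{1/2}$. Now let $w\to0$.

(iii) Take $o$ fixed by $\pi_1(C)$. The pull-back of $d^2(u_\tau,o)$ descends
to a subharmonic function on $C$, which is constant. Apply (i).
\end{proof}

\section{Construction of the Shafarevich fibration}\label{sec:fib}
From here until \S\ref{sec:end}, $X$ is smooth and projective, and
$\kC\subset\MB(X,N)(\bC)$ is absolutely constructible and defined over $\bQ$.
We construct the map to which Proposition~\ref{prop:convex} will be applied.

\subsection{The partial Albanese morphism}\label{sec:alb}
A \emph{valued point} of $\kC$ is a pair $\tau=(\varrho,|\cdot|)$. Here
$\varrho:\pi_1(X)\to\GL_N(\Qb)$ is semisimple with $[\varrho]\in\kC$, and
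$|\cdot|$ extends the $p$-adic absolute value to $\Qb$ for some prime $p$.
Since $\varrho$ is defined over a number field, Theorem~\ref{thm:GS} applies
after completion and gives $u_\tau$ and $\omega_\tau$.

The null sets of the forms $\omega_\tau$ are Zariski closed in $TX$. So there
are valued points $\tau_1,\dots,\tau_k$ such that the null set of
$\omega:=\sum_i\omega_{\tau_i}$ lies in that of every $\omega_\tau$. Choose an
alteration $\mu:X'\to X$ on which $\mu^*\omega=\sum_ji\eta_j\wedge\bar\eta_j$,
with holomorphic one-forms $\eta_j$. Let $A$ be the quotient of the Albanese
variety of $X'$ by the largest abelian subvariety on which all the $\eta_j$
vanish, and let $a:X'\to A$ be the induced morphism. The $\eta_j$ descend to
$A$, where they define $V$, $W$ and $\omega_A$ as in \S\ref{sec:deg}. By
construction $a^*\omega_A=\mu^*\omega$, and for $v\in TX'$,
\begin{equation}\label{eq:null}
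da(v)\in W\ \Longrightarrow\ \mu^*\omega_\tau(v)=0
\text{ for every valued point }\tau .
\end{equation}
If the forms in $V$ vanished on a curve in $A$, they would vanish on the image
of the Jacobian of its normalization, contrary to the choice of $A$. Hence
\begin{equation}\label{eq:curve}
\text{no curve in $A$ is degenerate.}
\end{equation}

\subsection{Compactness of the fibres}
Let $\kC_1,\dots,\kC_l$ be the connected components of the closure
$\overline\kC$, which is the same in the Zariski and Euclidean topologies. As
$\kC$ is stable under $\bR^*$, Theorem~\ref{thm:CS}(iii) gives a $\bC$-VHS
$\sigma_j$ in each $\kC_j$. Put $\sigma=\bigoplus_j\sigma_j$.

For $\gamma\in\pi_1(X)$, the function $t_\gamma([\varrho])=\tr\varrho(\gamma)$
on $\MB(X,N)$ is regular and defined over $\bQ$. If $h\in H$, then
$t_{h\gamma}=t_\gamma$ on $\kC$, hence on $\overline\kC$, for all $\gamma$. So
$H\subset\ker\sigma$ by Lemma~\ref{lem:trace}(i).

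Let $\wh X'$ be a connected component of $\wt X_\kC\times_XX'$. It is a Galois
covering of $X'$, whose group $\Gamma$ is the image of $\pi_1(X')$ in
$\pi_1(X)/H$. Let $\Gamma$ act trivially on $A$, and through $\sigma$ on the
period domain $\sD$ of $\sigma$. We obtain an equivariant holomorphic map
\[
\Psi:=(a,p_\sigma):\wh X'\longrightarrow A\times\sD .
\]

\begin{prop}\label{prop:compact}
The connected components of the fibres of $\Psi$ are compact.
\end{prop}

\begin{proof}
Let $F$ be a connected component of a fibre of $a$, and let $\wh F$ be a
connected component of its preimage in $\wh X'$. It suffices to show that
$p_\sigma|_{\wh F}$ has compact fibres. With suitable base points, the
stabilizer of $\wh F$ in $\Gamma$ is $\Gamma_F=\Pi/(\Pi\cap H)$, where $\Pi$
is the image of $\pi_1(F)$ in $\pi_1(X)$.

By \eqref{eq:null} and Lemma~\ref{lem:omega}(ii), every $u_\tau$ is constant
on the universal covering of $F$. So every valued point is bounded on $\Pi$.
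For $\gamma\in\Pi$, the values of $t_\gamma$ at the $\Qb$-points of $\kC$ are
therefore algebraic integers. Now $t_\gamma(\kC)$ is a $\Qb$-constructible
subset of the affine line, and each of its $\Qb$-points is such a value. It is
thus not cofinite, so it is a finite set of algebraic integers. Hence
$t_\gamma$ is constant on each $\kC_j$. This has two consequences.

First, let $\varrho$ be reductive with $[\varrho]\in\kC\cap\kC_j$. The
restrictions of $\varrho$ and $\sigma_j$ to $\Pi$ have the same character, and
they are semisimple by Lemma~\ref{lem:ss}. So they are isomorphic. It follows
that $\sigma$ is injective on $\Gamma_F$.

Second, $\operatorname{Gal}(\Qb/\bQ)$ permutes the $\kC_j$. So the algebraic
integer $\tr\sigma(\gamma)=\sum_jt_\gamma(\kC_j)$ lies in $\bZ$ for all
$\gamma\in\Pi$. By Lemma~\ref{lem:trace}(iii), bounded subsets of
$\sigma(\Gamma_F)$ are finite.

Thus $\Gamma_F$ acts properly discontinuously on $\sD$. Write
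$\wh F=\Gamma_F\cdot L$ with $L$ compact. A fibre of $p_\sigma|_{\wh F}$ meets
$\gamma L$ for only finitely many $\gamma\in\Gamma_F$, so it is compact.
\end{proof}

\section{Proof of the reductive Shafarevich conjecture}

\subsection{A theorem of Lefschetz type}
In this subsection, $A$, $V$ and $W$ are arbitrary, as in \S\ref{sec:deg}.

\begin{thm}\label{thm:lef}
Let $Z\subset A$ be a degenerate subvariety of dimension $n\ge2$ with no
degenerate proper subvariety, and let $b:Y\to Z$ be an alteration.
\begin{enumerate}
\item The space $b^*V$ has dimension $n-1$.
\item Let $g:\wt Y\to\bC^{n-1}$ be a primitive of a basis of $b^*V$, and let
$\Delta$ be a metric space. Let $\cU$ be the set of continuous maps
$\wt Y\to\Delta$ that are constant on every smooth path on which $g$ is
constant. Then each $w\in\cU$ equals $\bar w\circ g$ for some continuous map
$\bar w:\bC^{n-1}\to\Delta$.
\end{enumerate}
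\end{thm}

\begin{proof}
\emph{Step 1: proof of \textup{(i)}.} If $\dim(T_zZ\cap W)\ge2$ at all smooth
points, then any irreducible hypersurface of $Z$ meeting $Z_{\mathrm{reg}}$ is
degenerate. So $T_zZ\cap W$ is a line for general $z$, and we can choose
$\xi_1,\dots,\xi_{n-1}\in V$ that are pointwise independent at a general point
of $Z$. Any $\eta\in V$ restricts to $\sum h_i\xi_i$, with rational functions
$h_i$ on $Z$. All these forms are closed, so $\sum dh_i\wedge\xi_i=0$.
Contracting with $v\in T_zZ\cap W$ gives $dh_i(v)=0$. If $h_i$ were not
constant, the closure of a component of a general level set of $h_i$ would
thus be degenerate. So the $h_i$ are constant, which proves (i).

Let $\beta:\wt Y\to Z$ be the natural map. We may assume that
$dg=\beta^*(\xi_1,\dots,\xi_{n-1})$, and we write $g_0$ for a local primitive
of $(\xi_1,\dots,\xi_{n-1})$ on $Z$. Locally on $Z$, a primitive of any form
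in $V$ is an affine function of $g_0$. So a non-constant disc in a fibre of
$g_0$ is tangent to $W$, and by minimality it is Zariski dense in $Z$. Hence
\begin{equation}\label{eq:discrete}
\text{$g_0$ has discrete fibres on every Zariski closed subset
$Z'\subsetneq Z$.}
\end{equation}

\step{Step 2: the local statement.} Call an open set $\Omega\subset Z$ a
\emph{box} if it carries a primitive $g_0:\Omega\to B$, where
$B\subset\bC^{n-1}$ is an open ball, such that on every connected component
$\wt\Omega$ of $\beta^{-1}(\Omega)$:
\begin{itemize}[leftmargin=1.5em]
\item the map $g_0\circ\beta:\wt\Omega\to B$ is onto;
\item each $w\in\cU$ is the composite of $g_0\circ\beta$ with a continuous map
$B\to\Delta$.
\end{itemize}
Note that $g-g_0\circ\beta$ is constant on $\wt\Omega$. We claim that every
$z\in Z$ lies in arbitrarily small boxes.

Normalize $g_0(z)=0$. The map $g_0$ is a submersion off a proper Zariski
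closed subset, so $g_0^{-1}(0)$ has dimension at most one by
\eqref{eq:discrete}. For a general linear coordinate $\ell$ of $A$ centred at
$z$, the germ $\varphi=(g_0,\ell):(Z,z)\to(\bC^n,0)$ is therefore finite. In
particular, the algebraic form $\xi_1\wedge\dots\wedge\xi_{n-1}\wedge d\ell$
is not identically zero on $Z$. Choose a Zariski closed $Z'\subsetneq Z$
containing $z$, outside which $Z$ is smooth, this form has no zero, and $b$ is
a finite unramified covering.

By \eqref{eq:discrete}, the analytic germ $\varphi(Z')$ meets the axis
$\{0\}\times\bC$ only at the origin. So it lies in the zero set of a reduced
Weierstrass polynomial $P(x,\ell)$. Choose a small disc $\bD\subset\bC$ and
then a small ball $B\subset\bC^{n-1}$, both centred at $0$, so that the roots
of $P(x,\cdot)$ lie in $\frac12\bD$ for all $x\in B$. This gives an
arbitrarily small neighbourhood $\Omega$ of $z$ such that
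$\varphi:\Omega\to B\times\bD$ is finite and
$\varphi(Z'\cap\Omega)\subset\{P=0\}$.

Put $Q=(B\times\bD)\setminus\{P=0\}$, and let $B^*\subset B$ be the complement
of the discriminant locus of $P$. Over $B^*$, the projection $Q\to B$ is a
locally trivial fibration with connected fibres $Q_x$. It has the section
$s(x)=(x,\ell_0)$, where $\ell_0\in\bD\setminus\frac12\bD$. So
$\pi_1(Q|_{B^*})$ is generated by loops in $Q_x$ and loops in $s(B^*)$. This
group surjects onto $\pi_1(Q)$, where the loops of the second kind become
trivial, because $s$ is defined on the whole ball $B$. Hence
$\pi_1(Q_x)\to\pi_1(Q)$ is onto for $x\in B^*$.

Let $\wt Q$ be the preimage of $Q$ in $\wt\Omega$. It is the complement of a
proper analytic subset of a connected manifold, so it is connected and dense.
By the choice of $Z'$, the map $\wt Q\to Q$ is an unramified covering. Thus
$s$ lifts to a map $\tilde s:B\to\wt Q$, which proves the first property of a
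box. Moreover, for $x\in B^*$ the preimage of $Q_x$ in $\wt Q$ is a connected
Riemann surface on which $g$ is constant. Each $w\in\cU$ is constant on it. So
$w=w\circ\tilde s\circ g_0\circ\beta$ on a dense subset of $\wt\Omega$, hence
on all of $\wt\Omega$. This proves the claim.

\step{Step 3: translations act on $\cU$.} Give $Z$ the distance induced by a
metric on $A$. For $y\in\wt Y$, let $N_\delta(y)$ be the connected component
containing $y$ of the preimage of the open ball of radius $\delta$ about
$\beta(y)$. There are $\delta,\ep>0$ such that for all $y\in\wt Y$:
\begin{enumerate}[label=(\alph*)]
\item on $N_{2\delta}(y)$, each $w\in\cU$ equals $w_y\circ g$ with $w_y$
continuous;
\item $g(N_\delta(y))$ contains the ball of radius $\ep$ about $g(y)$.
\end{enumerate}
For (a), use the compactness of $Z$ to choose $\delta$ so that every ball of
radius $2\delta$ lies in a box. For (b), cover $Z$ by finitely many compact
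sets $L$, each contained in a box $g_0:\Omega\to B$ of diameter less than
$\delta$, and take $\ep$ smaller than all the distances from $g_0(L)$ to
$\partial B$.

For $t\in\bC^{n-1}$ with $|t|<\ep$, define
\[
(\Theta_tw)(y):=w_y(g(y)+t).
\]
Let $y_1\in N_\delta(y)$. By (b) there is
$y_2\in N_\delta(y_1)\subset N_{2\delta}(y)$ with $g(y_2)=g(y_1)+t$, and so
\begin{equation}\label{eq:translate}
(\Theta_tw)(y_1)=w(y_2)=w_y(g(y_1)+t).
\end{equation}
Thus $\Theta_tw$ is locally a continuous function of $g$, and belongs to
$\cU$. Clearly $\Theta_0$ is the identity. Taking $g(y_1)=g(y)+t'$ in
\eqref{eq:translate} gives $\Theta_{t'}\Theta_t=\Theta_{t+t'}$ whenever
$|t|,|t'|,|t+t'|<\ep$. Consequently the formula
$\Theta_t:=(\Theta_{t/m})^m$, for $m$ large, does not depend on $m$ and
defines an action of the whole group $\bC^{n-1}$ on $\cU$.

For $y'$ close to $y$, (a) gives $w(y')=(\Theta_{g(y')-g(y)}w)(y)$ for all
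$w\in\cU$. Apply this with $\Theta_{t-g(y')}w$ in place of $w$. It shows that,
for each $t\in\bC^{n-1}$, the point
\[
\bar w(t):=(\Theta_{t-g(y)}w)(y)
\]
is a locally constant function of $y$. So it does not depend on $y$. Taking
$t=g(y)$ gives $w=\bar w\circ g$. Finally $\bar w$ is continuous, because
$\bar w(t+t')=(\Theta_{t-g(y)}w)_y(g(y)+t')$ for $|t'|<\ep$.
\end{proof}

\subsection{Absence of degenerate subvarieties}
We return to the setting of \S\ref{sec:fib}.

\begin{thm}\label{thm:nondeg}
The variety $a(X')$ contains no degenerate subvariety.
\end{thm}

\begin{proof}
Suppose that $Z\subset a(X')$ is a minimal degenerate subvariety. Its
dimension $n$ is at least $2$ by \eqref{eq:curve}. Let $Y$ be a resolution of
an $n$-dimensional subvariety of $X'$ that maps onto $Z$. We get an alteration
$b:Y\to Z$ and a morphism $f:Y\to X$, with $b^*\omega_A=f^*\omega$. Let $g$ be
as in Theorem~\ref{thm:lef}. Define the homomorphism
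$\per:\pi_1(Y)\to\bC^{n-1}$ by $g(\gamma y)=g(y)+\per(\gamma)$.

Let $\tau=(\varrho,|\cdot|)$ be a valued point. By \eqref{eq:null} and
Lemma~\ref{lem:omega}(ii), the pull-back $w$ of $u_\tau$ to $\wt Y$ belongs to
$\cU$. Theorem~\ref{thm:lef} gives
$f^*\varrho(\gamma)\,w(y)=\bar w(g(y)+\per(\gamma))$ with $\bar w$ continuous.
Therefore
\begin{equation}\label{eq:bounded}
\text{$f^*\varrho$ is bounded on every subset of $\pi_1(Y)$ on which $\per$ is
bounded.}
\end{equation}

\step{Step 1: if $\varrho'$ is an irreducible summand of $f^*\varrho$ and
$\gamma\in\pi_1(Y)$, then all eigenvalues of $\varrho'(\gamma)$ have the same
absolute value.} Let $r$ be the least of these absolute values. The vectors
$x$ with $\|\gamma^mx\|=O(r^m)$ as $m\to+\infty$ form a non-zero subspace of
$\varrho'$. This subspace is stable under every $\gamma'\in\pi_1(Y)$, because
$\gamma^m\gamma'x=[\gamma^m,\gamma']\,\gamma'\gamma^mx$ and the commutators
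are bounded by \eqref{eq:bounded}. So it is the whole space, and no eigenvalue
has absolute value greater than $r$.

\step{Step 2: for every summand $\varrho'$ of $f^*\varrho$, the class
$\lambda=\log|\det\varrho'|\in H^1(Y,\bR)$ lies in the subspace
$R:=\{[\operatorname{Re}\eta]:\eta\in b^*V\}$.} Extend $\lambda$ and $\per$
linearly to $H_1(Y,\bR)$. If $\per(x)=0$, choose $\gamma_m\in\pi_1(Y)$ whose
classes stay within a bounded distance of $mx$. Then $\per(\gamma_m)$ is
bounded, so $m\lambda(x)$ is bounded by \eqref{eq:bounded}, and
$\lambda(x)=0$. Hence $\lambda$ is the composite of $\per$ with a real linear
form on $\bC^{n-1}$. This means that $\lambda\in R$.

\step{Step 3: rank one.} Let $\kD\subset\Hom(\pi_1(Y),\bC^*)$ be the set of
determinants of the non-zero summands $\varrho'$ of $f^*\varrho$, where
$\varrho$ now runs through all complex reductive representations in $\kC$.
Pull-back, direct sum and determinant are $\bQ$-morphisms of character
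varieties, and they commute with conjugation by $\iota$ and with $\bR^*$. The
set $\kD$ is obtained from $\kC$ by images and preimages under these
morphisms. By Chevalley's theorem, it is absolutely constructible. By the
Nullstellensatz, each of its $\Qb$-points $\chi$ comes from a pair
$\varrho,\varrho'$ defined over $\Qb$. So Step~2 gives $\log|\chi|\in R$,
where we take $|\cdot|$ to be $2$-adic.

By Theorem~\ref{thm:rankone}, the irreducible components of $\overline\kD$
have the form $\chi_i\cdot c_i^*T_i$, where $\chi_i$ is torsion,
$c_i:Y\to A_i$ is a morphism to an abelian variety, and
$T_i=\Hom(\pi_1(A_i),\bC^*)$. The set $\kD$ contains a dense Zariski open
subset of each of them. For $\nu\in H^1(A_i,\bZ)$, the characters
$\zeta\cdot2^\nu$ with $\zeta$ torsion are Zariski dense in $T_i$. So
$\chi=\chi_i\cdot c_i^*(\zeta\cdot2^\nu)$ lies in $\kD$ for some $\zeta$, and
\[
-(\log2)\,c_i^*\nu=\log|\chi|\in R .
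\]
Thus $c_i^*H^1(A_i,\bR)\subset R$. A holomorphic one-form on $Y$ is determined
by the class of its real part, so $c_i^*H^0(A_i,\Omega^1_{A_i})\subset b^*V$.
As $\dim b^*V=n-1$, the morphism $c=(c_i):Y\to\prod_iA_i$ has rank less than
$n$ everywhere.

\step{Step 4: the contradiction.} Through a general point of $Y$, choose a
curve contracted by $c$, and let $C$ be its normalization. Then $b(C)$ is a
curve. Every character in $\kD$ has finite order on $\pi_1(C)$. Let
$\tau=(\varrho,|\cdot|)$ be any valued point. By Step~1, the eigenvalues of
$\varrho$ on $\pi_1(C)$ all have absolute value $1$. So $\varrho$ is bounded
on $\pi_1(C)$, by Lemmas~\ref{lem:ss} and \ref{lem:trace}(ii). By
Lemma~\ref{lem:omega}(iii), $\omega_\tau$ vanishes on $C$. Hence so does
$f^*\omega=b^*\omega_A$. The curve $b(C)$ is then degenerate, which
contradicts \eqref{eq:curve}.
\end{proof}

\subsection{Holomorphic convexity and Steinness of the coverings}
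\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Assume first that $X$ is smooth, and keep the notation of \S\ref{sec:fib}. By
Theorem~\ref{thm:nondeg} and Lemma~\ref{lem:psi}, there are a smooth function
$\psi\ge0$ and a Hermitian metric $\omega_0$ on $A$ such that
$\omega_A+\ddc\psi\ge\omega_0$ at all points of $a(X')$. The maps $u_{\tau_i}$
descend to $\wt X_\kC$. Choose points $o_i$ in their targets, and consider the
continuous function
\[
\phi:=\sum_{i=1}^kd^2(u_{\tau_i},o_i)+\psi\circ a+\phi_\sigma\ \ge0
\]
on $\wh X'$. By Lemma~\ref{lem:omega}(i) and \eqref{eq:vhs},
\[
\ddc\phi\ge a^*(\omega_A+\ddc\psi)+p_\sigma^*\omega_\sD
\ge\Psi^*(\omega_0+\omega_\sD).
\]
Propositions~\ref{prop:compact} and \ref{prop:convex} show that $\wh X'$ is
holomorphically convex. By Lemma~\ref{lem:descent}, so is $\wt X_\kC$.

Now let $X$ be normal, and let $\mu:X_1\to X$ be a resolution as in
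Definition~\ref{def:ac}. The set $\mu^*\kC$ is absolutely constructible and
defined over $\bQ$. Since $\pi_1(X_1)\to\pi_1(X)$ is onto, the covering of
$X_1$ attached to $\mu^*\kC$ is $\wt X_\kC\times_XX_1$. We conclude by the
smooth case and Lemma~\ref{lem:descent}.

Assertion (i) follows from Proposition~\ref{prop:full} below, and (ii) is the
case of (i) in which $H$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Suppose that $\wt X_\kC$ contains a compact irreducible analytic subset of
positive dimension, with image $Z\subset X$. Its normalization is a finite
unramified covering of $Z^{\mathrm{norm}}$. So $\pi_1(Z^{\mathrm{norm}})$ has
finite image in $\pi_1(X)/H$, and $\kC$ is not large. Hence there is no such
subset. The Cartan--Remmert reduction of $\wt X_\kC$, which exists by
Theorem~\ref{thm:A}, is then an isomorphism. So $\wt X_\kC$ is Stein, and so
are its coverings by \cite{Ste56}.
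\end{proof}

\appendix
\section{The character variety of a normal projective variety}

\begin{prop}[cf.\ \cite{Ler22}]\label{prop:full}
If $X$ is a normal projective variety, then $\MB(X,N)(\bC)$ is absolutely
constructible.
\end{prop}

\begin{proof}
Let $\mu:X_1\to X$ be a resolution, and let $\mathfrak M$ be the image of
$\MB(X,N)(\bC)$ in $\MB(X_1,N)(\bC)$. It is $\bQ$-constructible by Chevalley's
theorem. The map $\mu$ is proper with connected fibres. So a local system on
$X_1$ comes from $X$ exactly when it has a flat frame along every reduced
fibre $F$ of $\mu$.

By GAGA, this says that the associated algebraic bundle with connection has an
algebraic frame on $F$ that is horizontal on $F_{\mathrm{reg}}$. This
condition is preserved by every automorphism $\iota$ of $\bC$. Hence
$\mathfrak M^\iota$ is the image of $\MB(X^\iota,N)(\bC)$, and is
$\bQ$-constructible.

Finally, let $[\varrho]\in\mathfrak M$ have Higgs bundle $(E,\theta)$, and
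take a flat frame of $\varrho$ along $F$. Pull it back to a resolution of an
irreducible component of $F$. By Theorem~\ref{thm:CS}(ii) it is holomorphic
and killed by $\theta$, hence by $t\theta$, so it is flat for
$t\cdot\varrho$. The original frame is continuous on $F$, so it is flat for
$t\cdot\varrho$ along all of $F$. Thus $\mathfrak M$ is stable under $\bR^*$.
\end{proof}

\begin{thebibliography}{EKPR12}

\bibitem[Bak26]{Bak26} B. Bakker, \emph{Non-abelian Hodge theory for
non-proper varieties and the linear Shafarevich conjecture}, arXiv:2603.23467.

\bibitem[BBT24]{BBT24} B. Bakker, Y. Brunebarbe and J. Tsimerman, \emph{The
linear Shafarevich conjecture for quasiprojective varieties and algebraicity
of Shafarevich morphisms}, arXiv:2408.16441.

\bibitem[Bas80]{Bas80} H. Bass, \emph{Groups of integral representation type},
Pacific J. Math. \textbf{86} (1980), 15--51.

\bibitem[BW20]{BW20} N. Budur and B. Wang, \emph{Absolute sets and the
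decomposition theorem}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{53} (2020),
469--536.

\bibitem[Cam94]{Cam94} F. Campana, \emph{Remarques sur le rev\^etement
universel des vari\'et\'es k\"ahl\'eriennes compactes}, Bull. Soc. Math.
France \textbf{122} (1994), 255--284.

\bibitem[CCE15]{CCE15} F. Campana, B. Claudon and P. Eyssidieux,
\emph{Repr\'esentations lin\'eaires des groupes k\"ahl\'eriens: factorisations
et conjecture de Shafarevich lin\'eaire}, Compos. Math. \textbf{151} (2015),
351--376.

\bibitem[Car60]{Car60} H. Cartan, \emph{Quotients of complex analytic spaces},
in: Contributions to function theory, Tata Institute, Bombay, 1960, 1--15.

\bibitem[Cor88]{Cor88} K. Corlette, \emph{Flat $G$-bundles with canonical
metrics}, J. Differential Geom. \textbf{28} (1988), 361--382.

\bibitem[Dem85]{Dem85} J.-P. Demailly, \emph{Mesures de Monge--Amp\`ere et
caract\'erisation g\'eom\'etrique des vari\'et\'es alg\'ebriques affines},
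M\'em. Soc. Math. France \textbf{19} (1985).

\bibitem[Den25]{Den25} Y. Deng, \emph{Topology, hyperbolicity, and the
Shafarevich conjecture for complex algebraic varieties}, arXiv:2512.24458.

\bibitem[DYK23]{DYK23} Y. Deng and K. Yamanoi, \emph{Reductive Shafarevich
conjecture}, with an appendix joint with L. Katzarkov, arXiv:2306.03070.

\bibitem[Eys04]{Eys04} P. Eyssidieux, \emph{Sur la convexit\'e holomorphe des
rev\^etements lin\'eaires r\'eductifs d'une vari\'et\'e projective
alg\'ebrique complexe}, Invent. Math. \textbf{156} (2004), 503--564.

\bibitem[EKPR12]{EKPR12} P. Eyssidieux, L. Katzarkov, T. Pantev and
M. Ramachandran, \emph{Linear Shafarevich conjecture}, Ann. of Math.
\textbf{176} (2012), 1545--1581.

\bibitem[FN80]{FN80} J. E. Forn\ae ss and R. Narasimhan, \emph{The Levi
problem on complex spaces with singularities}, Math. Ann. \textbf{248} (1980),
47--72.

\bibitem[GS92]{GS92} M. Gromov and R. Schoen, \emph{Harmonic maps into
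singular spaces and $p$-adic superrigidity for lattices in groups of rank
one}, Publ. Math. IH\'ES \textbf{76} (1992), 165--246.

\bibitem[Kat97]{Kat97} L. Katzarkov, \emph{On the Shafarevich maps}, in:
Algebraic geometry, Santa Cruz 1995, Proc. Sympos. Pure Math. \textbf{62},
Part 2 (1997), 173--216.

\bibitem[KR98]{KR98} L. Katzarkov and M. Ramachandran, \emph{On the universal
coverings of algebraic surfaces}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{31}
(1998), 525--535.

\bibitem[Kol93]{Kol93} J. Koll\'ar, \emph{Shafarevich maps and plurigenera of
algebraic varieties}, Invent. Math. \textbf{113} (1993), 177--215.

\bibitem[LR96]{LR96} B. Lasell and M. Ramachandran, \emph{Observations on
harmonic maps and singular varieties}, Ann. Sci. \'Ec. Norm. Sup\'er.
\textbf{29} (1996), 135--148.

\bibitem[Ler22]{Ler22} L. A. Lerer, \emph{Cohomology jump loci and absolute
sets for singular varieties}, 2022.

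\bibitem[Liu26]{Liu26} Y. Liu, \emph{On the holomorphic convexity of linear
coverings over compact K\"ahler surfaces}, arXiv:2612.17032.

\bibitem[Nap90]{Nap90} T. Napier, \emph{Convexity properties of coverings of
smooth projective varieties}, Math. Ann. \textbf{286} (1990), 433--479.

\bibitem[Nar62]{Nar62} R. Narasimhan, \emph{The Levi problem for complex
spaces II}, Math. Ann. \textbf{146} (1962), 195--216.

\bibitem[OAI26]{OAI26} OpenAI, \emph{A surface counterexample to Shafarevich
holomorphic convexity}, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem[Sha13]{Sha13} I. R. Shafarevich, \emph{Basic algebraic geometry 2},
3rd ed., Springer, 2013.

\bibitem[Sim92]{Sim92} C. Simpson, \emph{Higgs bundles and local systems},
Publ. Math. IH\'ES \textbf{75} (1992), 5--95.

\bibitem[Sim93a]{Sim93a} C. Simpson, \emph{Lefschetz theorems for the integral
leaves of a holomorphic one-form}, Compositio Math. \textbf{87} (1993),
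99--113.

\bibitem[Sim93b]{Sim93b} C. Simpson, \emph{Subspaces of moduli spaces of rank
one local systems}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{26} (1993),
361--401.

\bibitem[Sim94]{Sim94} C. Simpson, \emph{Moduli of representations of the
fundamental group of a smooth projective variety II}, Publ. Math. IH\'ES
\textbf{80} (1994), 5--79.

\bibitem[Ste56]{Ste56} K. Stein, \emph{\"Uberlagerungen
holomorph-vollst\"andiger komplexer R\"aume}, Arch. Math. \textbf{7} (1956),
354--361.

\bibitem[Zuo96]{Zuo96} K. Zuo, \emph{Kodaira dimension and Chern hyperbolicity
of the Shafarevich maps for representations of $\pi_1$ of compact K\"ahler
manifolds}, J. Reine Angew. Math. \textbf{472} (1996), 139--156.

\end{thebibliography}
\end{document}
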